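# Streaming Algorithms for Milman Ellipsoids and the Volume of Convex Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized one-pass algorithm that stores $O(d^2)$ numbers and approximates the volume of a polytope in $\mathbb R^d$ of aspect ratio at most $\xi$ within a factor $(\log\xi)^{O(d)}$, however long the stream is. Ellipsoidal rounding loses a factor $d^{\Omega(d)}$ on this task. The algorithm finds an approximate Milman ellipsoid by approximately minimizing mean width. For $\log\xi$ up to order $\sqrt{d/\log d}$, we prove that the optimal factor for minimal mean width with $p$ passes and polynomial memory is $\Theta(\log^{(p)}\xi)$, and that the optimal one-pass factor for volume is $(\log\xi)^{\Theta(d)}$. We also prove that randomization is necessary.

## 1 Introduction

Consider a symmetric polytope $X=\mathrm{conv}\{\pm x_1,\dots,\pm x_n\}\subset\mathbb R^d$ with $rB_2^d\subseteq X\subseteq RB_2^d$, and put $\xi=R/r$. Makarychev, Manoj, and Ovsiankin [MMO22] showed how to find, in one pass over the points, an ellipsoid with $\mathcal E/\alpha\subseteq X\subseteq\mathcal E$ and $\alpha=O(\sqrt{d\log(\xi+1)})$. Volume estimation is one of their main motivations. Their ellipsoid determines the *volume radius*
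$$\mathrm{vrad}(X)=\big(\mathrm{vol}\,X/\mathrm{vol}\,B_2^d\big)^{1/d}$$
within a factor $\alpha$. A loss of $\sqrt d$ is inherent in this approach, since every ellipsoid containing the cross-polytope exceeds it in volume radius by $\Omega(\sqrt d)$.

Convex geometry has a better ellipsoid for this purpose. Let $\mathcal N(K,L)$ be the number of translates of $L$ needed to cover $K$. Milman [Mil86] proved that every symmetric convex body $X$ has an ellipsoid with $\mathcal N(X,\mathcal E),\,\mathcal N(\mathcal E,X)\le 2^{O(d)}$. This ellipsoid determines the volume radius of $X$, and that of $X+K$ for every convex body $K$, within an absolute constant.

**Streaming Algorithms.** We ask whether a streaming algorithm can find an ellipsoid of this kind, with a guarantee free of both $d$ and $n$. We show that it can, and we bound the price in terms of $\xi$ from both sides.

**Related Works and Applications.** Woodruff and Yasuda [WY22] give streaming coresets for symmetric convex hulls, and [MMO24] extends streaming rounding to general polytopes. These results have distortion at least $\sqrt d$. The lower bounds in [MMO22, MMO24] apply to monotone algorithms, whereas ours restrict only memory and passes.

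The best earlier one-pass bound for the volume radius that we know of combines [MMO22] with the volume estimate for polytopes with $n$ vertices [BF87]. It is $O(\sqrt{\min\{d,\log n\}\log\xi})$. This is good for short streams, but polynomial in $d$ for polytopes with exponentially many vertices.

Blum et al. [BBKLY18] approximate a streamed convex hull in most directions of a fixed Euclidean structure. Streaming algorithms for the volume of a *union* of sets are also known; see [BBCW26].

Milman ellipsoids are used in lattice algorithms. Offline, Dadush, Peikert, and Vempala [DPV11] compute them in randomized polynomial time, and Dadush and Vempala [DV12] approximate them by minimizing a Gaussian average. Both methods query the whole body repeatedly.

### 1.1 Main Result

Let $M^*(X)$ be the average of $\max_{x\in X}\langle x,\theta\rangle$ over unit vectors $\theta$. The ellipsoid $\mathcal E=TB_2^d$ contains $X$ when the support function of $T^{-1}X$ is at most $1$ on the whole sphere. We say that $\mathcal E$ *covers $X$ on average* if $M^*(T^{-1}X)\le1$. The least volume radius of such an ellipsoid is the *minimal mean width*
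$$\mu(X)=\min_{|\det J|=1}M^*(JX).$$

**Problem 1.** Given $r$, $R$, and a stream $x_1,\dots,x_n$, find an ellipsoid $\mathcal E$ that covers $X$ on average and satisfies $\mathrm{vrad}(\mathcal E)\le\alpha\,\mu(X)$.

An algorithm *$\alpha$-approximates* a quantity $v$ if its output lies in $[v,\alpha v]$ with probability at least $2/3$. Write $\log^{(0)}\xi=\xi$ and $\log^{(p+1)}\xi=\max\{1,\log\log^{(p)}\xi\}$. Let $\mathrm{nnz}$ be $n$ plus the number of nonzero coordinates in the stream.

**Theorem 2 (Main Result).** *Let $d\ge2$, $2\le\xi\le e^d$, and $p\ge1$. The following hold with absolute constants, including $c>0$.*

1. *A randomized $p$-pass algorithm solves Problem 1 with $\alpha=O(\log^{(p)}\xi)$, with probability at least $0.99$. It stores $O(d^2)$ numbers and takes time $O(\mathrm{nnz}\cdot\log d+\mathrm{poly}(d))$ per pass.*
2. *Suppose $\log^2\xi\cdot\log(dS)\le cd$. Every randomized $p$-pass algorithm with $S$ bits of memory that $\alpha$-approximates $\mu(X)$ or $\mathrm{vrad}(X)$ has $\alpha\ge c\log^{(p)}\xi$.*
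3. *Every deterministic $p$-pass algorithm with $S$ bits of memory that $\alpha$-approximates $\mu(X)$ or $\mathrm{vrad}(X)$ has $\alpha\ge c\min\{\xi,\sqrt{d/\log(dpS)}\}$.*

For $\xi>e^d$, the algorithm of [MMO22] already achieves $O(\log\xi)$. For polynomial memory, items 1 and 2 match as long as $\log\xi$ is at most a small multiple of $\sqrt{d/\log d}$. In that range, $\log^*\xi\pm O(1)$ passes are necessary and sufficient for a constant factor in Problem 1.

**Corollary 3.** *For some $\alpha'=O\big(\log^{(p)}\xi\cdot\min\{\log\xi,\sqrt{\log d}\}\big)$, the ellipsoid from item 1 satisfies*
$$\mathrm{vrad}(X)\le\mathrm{vrad}(\mathcal E)\le\alpha'\,\mathrm{vrad}(X),\qquad \mathcal N(X,\mathcal E)\le3^d,\qquad \mathcal N(\mathcal E,X)\le(3\alpha')^d .$$
*In coordinates where $\mathcal E=B_2^d$, the norm $\|\cdot\|_X$ has average $O(\log^{(p)}\xi\cdot\log d)$ over the unit sphere.*

The last statement means that both inclusions of an ellipsoidal rounding hold on average, with a polylogarithmic factor in place of $\sqrt{d\log\xi}$.

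**Applications to volume estimation.** In the range above, the optimal one-pass factor for the volume radius lies between $\Omega(\log\xi)$ and $O(\log^2\xi)$. So the optimal factor for the volume is $(\log\xi)^{\Theta(d)}$ once $\xi$ exceeds a constant.

When $\xi=d$, for example, one randomized pass gives the volume radius within $O(\log^{3/2}d)$. A deterministic algorithm with polynomial memory loses $\Omega(\sqrt{d/\log d})$, even with polynomially many passes. This parallels the separation between deterministic and randomized volume computation in the oracle model [BF87, DFK91].

The volume algorithm also applies to non-symmetric convex hulls and to intersections of slabs, and it works when only $\xi$ is known (Appendix B).

**Limitations.** For the volume radius, a gap of $\min\{\log\xi,\sqrt{\log d}\}$ remains between our bounds. It comes from comparing $\mu$ with $\mathrm{vrad}$. The additive polynomial in the running time is large, and we have not optimized it.

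**A Proof Sketch of the Main Result.** The algorithm keeps a matrix $T$ and cuts the stream into pieces that have Gaussian width about $d$ after applying $T^{-1}$. From each piece it keeps one point that is extreme for a random projection. These points give positive semidefinite updates of $T$.

Under these updates $\det T$ grows exponentially, while the nuclear norm $\|JT\|_*$ grows only linearly, for all matrices $J$ at once. This bounds both the number of updates and the final error. Playing a determinant against a norm relative to an arbitrary $J$ is the idea of [MMO22], where the norm is the Frobenius norm.

For the lower bound, we hide one cube among many at each of about $\log\xi$ scales. Later and larger points reveal which cube mattered. Hiding an item among many is the method of Agarwal and Sharathkumar [AS10]. For several passes we replace the cubes by smaller instances and eliminate passes in the manner of Guha and McGregor [GM08].

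**Outline.** Section 2 collects notation and known results. Sections 3 and 4 prove items 1 and 2 of Theorem 2. Appendix A proves item 3. Appendix B proves Corollary 3 and treats other forms of input.

## 2 Preliminaries and Notation

**Notation.** Logarithms are natural, and $C,c'$ denote positive absolute constants. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the sum of singular values. Recall that $\|J\|_*=\max_U\mathrm{tr}(UJ)$ over orthogonal $U$, and that $\|J\|_*\ge d|\det J|^{1/d}$.

For compact $Z\subset\mathbb R^d$ and a standard Gaussian vector $g$, let
$$\mathrm{rad}(Z)=\max_{z\in Z}\|z\|,\qquad w(Z)=\mathbb E\max_{z\in Z}|\langle g,z\rangle| .$$
Then $\mathrm{rad}(Z)\le2w(Z)$. For symmetric bodies, $w(X)=M^*(X)\,\mathbb E\|g\|$, where $\sqrt{d/2}\le\mathbb E\|g\|\le\sqrt d$.

**Model.** As in [MMO22], the upper bound counts real numbers and arithmetic operations, and allows matrix decompositions. The lower bounds count only the bits kept between points. They allow unlimited computation, knowledge of the pass and the position in the stream, and, for randomized algorithms, a free read-only random tape.

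Given its random matrices, the state of our algorithm is determined by $\mathrm{poly}(d)$ input points, one per epoch. Our hard instances have integer coordinates of polynomial bit length. On such inputs our algorithm therefore uses $\mathrm{poly}(d)$ bits in the model of the lower bound.

We use the following results. See [AGM15, Pis89] for the classical ones.

**Theorem 4.** *Let $K\subset\mathbb R^d$ be a symmetric convex body.*

- (a) (Urysohn) $\mathrm{vrad}(K)\le M^*(K)$, *and hence* $\mathrm{vrad}(K)\le\mu(K)$.
- (b) (Figiel, Tomczak-Jaegermann, and Pisier) *If $K$ is within Banach–Mazur distance $\xi$ of $B_2^d$, then* $\mu(K)\le C\log(2\xi)\,\mathrm{vrad}(K)$.
- (c) (Paouris and Pathak [PP26]; see also Bizeul [Biz26]) $\mu(K)\le C\sqrt{\log(2d)}\,\mathrm{vrad}(K)$.
- (d) (Pisier) *If $\varphi:\mathbb R^d\to K$ is measurable and $A=\mathbb E[\varphi(g)g^T]$, then* $\mathbb E\|Ag\|_K\le C\log(2d)$.
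- (e) (Sudakov) $\log\mathcal N(K,tB_2^d)\le Cw(K)^2/t^2$.

Parts (b)–(d) are needed only for Corollary 3.

We also use Gaussian concentration. An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by $t$ or more, on a given side, with probability at most $e^{-t^2/2L^2}$. The expected maximum of $m$ such functions exceeds their largest mean by at most $L\sqrt{2\log m}$.

## 3 Algorithm for Covering on Average

We assume that $d$ exceeds a large absolute constant. Otherwise $\xi\le e^d$ is bounded, and $RB_2^d$ is a valid output. Let $q=\lceil200\log d\rceil\le d$. For a $q\times d$ matrix $\Gamma$ with independent standard Gaussian entries, put
$$f_\Gamma(Z)=\max_{z\in Z}\|\Gamma z\|,\qquad W(Z)=\mathbb Ef_\Gamma(Z).$$
These quantities depend only on $\mathrm{conv}(\pm Z)$. We work with $W$ because a single sample estimates it reliably.

**Lemma 5.**

1. $\max\{w(Z),\sqrt{q/2}\,\mathrm{rad}(Z)\}\le W(Z)\le w(Z)+\sqrt q\,\mathrm{rad}(Z)$.
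2. *If $\|A\|\le1$, then $W(AZ)\le W(Z)$ and $w(AZ)\le w(Z)$.*
3. *If $W(Z)\le u$, then $f_\Gamma(Z)$ deviates from $W(Z)$ by $t$ or more, on a given side, with probability at most $e^{-qt^2/4u^2}$.*
4. *If $W(Z_j)\le u$ for all $j\le m$ and $q\ge16\log m$, then $W(\bigcup_jZ_j)\le3u/2$.*

*Proof.* The lower bounds in part 1 come from one row of $\Gamma$ and from one point of $Z$. The upper bound is the Chevet–Gordon inequality [AGM15]. For part 2, the maps $A\mapsto W(AZ)$ and $A\mapsto w(AZ)$ are convex and constant on orthogonal matrices, and every contraction is a convex combination of orthogonal matrices. Parts 3 and 4 follow from Gaussian concentration, because $\Gamma\mapsto f_\Gamma(Z)$ has Lipschitz constant $\mathrm{rad}(Z)\le u\sqrt{2/q}$. ∎

**Definition 6 (Good Matrix).** An invertible matrix $T$ is *$Q$-good* if
$$W(T^{-1}X)\le Qd\qquad\text{and}\qquad\|JT\|_*\le W(JX)\ \text{ for every } J\in\mathbb R^{d\times d}.$$

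One pass of the following algorithm reduces $Q$ to $O(\log 2Q)$.

**Algorithm 1 (One Pass).** The input is a $Q$-good matrix $T_0$, the number $Q$, and the stream.

1. Let $\ell$ be the least positive integer with $(5/4)^\ell>2(1+\ell)Q$. Set $b=d^5\ell^3$ and $T=T_0$.
2. Repeat the following *phase* $d\ell$ times.
   - Run $b$ *epochs*. Each epoch does the following.
     - (i) Draw independent $q\times d$ Gaussian matrices $\Gamma,\Gamma'$, and set $z=0$.
     - (ii) If the stream is exhausted, **return** $T$. Otherwise let $x$ be the current point and let $\lambda=\min\{1,d/\|\Gamma T^{-1}x\|\}$.
     - (iii) If $\|\lambda\Gamma'T^{-1}x\|>\|\Gamma'z\|$, set $z=\lambda T^{-1}x$.
     - (iv) If $\lambda=1$, advance to the next point and go to (ii). If $\lambda<1$, keep $x$ as the current point and complete the epoch with the matrix $H=z(\Gamma'^T\Gamma'z)^T/\|\Gamma'z\|$.
   - Let $\widehat G$ be the symmetric positive semidefinite matrix nearest in Frobenius norm to the average of the $b$ matrices $H$.
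   - Set $T\leftarrow T(I+\widehat G/d)$.
3. Report failure.

**Theorem 7.** *Let $T_0$ be $Q$-good with $1\le Q\le4e^{2d}$, and let $Y\subseteq X$ be the set of streamed points. With probability $1-O(1/d)$, Algorithm 1 returns $T$ such that*
$$W(T^{-1}Y)\le3d,\qquad\|T^{-1}T_0\|\le1,\qquad\|JT\|_*\le4\ell\,W(JX)\ \text{ for all }J.$$
*In particular, if $X=\mathrm{conv}(\pm Y)$, then $T/(4\ell)$ is $12\ell$-good. The algorithm stores $O(d^2)$ numbers and runs in time $O(\mathrm{nnz}\cdot\log d+\mathrm{poly}(d))$.*

*Proof.* We have $\ell=O(\log2Q)$ and $\ell\le10d$. There are at most $m=d\ell b\le10^4d^{10}$ epochs, so $q\ge16\log m$.

**Runtime and Memory Complexity.** At the start of an epoch, compute $\Gamma T^{-1}$ and $\Gamma'T^{-1}$. Store $\lambda x$ and $\|\Gamma'z\|$ in place of $z$ until the epoch ends. A point then costs $O(q)$ operations per nonzero coordinate. All other work, including rereading the current point, costs $\mathrm{poly}(d)$ per epoch. Only the running sum of the matrices $H$ is stored.

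**Correctness.** The first lemma describes the expected update. Its matrix $G$ is an analogue of the matrix that characterizes the minimal mean width position [GM00].

**Lemma 8.** *Let $Z$ be a fixed finite set, and let $z\in Z$ maximize $\|\Gamma'z\|$. Put $H=z(\Gamma'^T\Gamma'z)^T/\|\Gamma'z\|$, with $H=0$ if $\Gamma'z=0$, and put $G=\mathbb EH$. Then $G$ is symmetric positive semidefinite, $\mathrm{tr}\,G=W(Z)$, and $\|JG\|_*\le W(JZ)$ for every $J$.*

*Proof.* For every matrix $A$,
$$\mathrm{tr}(AH)=\frac{\langle\Gamma'z,\Gamma'Az\rangle}{\|\Gamma'z\|}\le f_{\Gamma'}(AZ),$$
with equality when $A=I$. Thus $\mathrm{tr}\,G=W(Z)$ and $\mathrm{tr}(AG)\le W(AZ)$. Taking $A=UJ$ and maximizing over orthogonal $U$ gives $\|JG\|_*\le W(JZ)$.

In particular, $\|G\|_*\le\mathrm{tr}\,G$. In a singular value decomposition $G=\sum_i\sigma_iu_iv_i^T$, this forces $u_i=v_i$ whenever $\sigma_i>0$. ∎

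Let $Z_j$ consist of $0$ and all the vectors $\lambda T^{-1}x$ considered in epoch $j$. This set, and whether the epoch is completed, depend on the past and on the epoch's matrix $\Gamma$. They do not depend on its matrix $\Gamma'$.

**Lemma 9.** *With probability $1-O(1/d)$, every epoch has $W(Z_j)\le2d$, and every completed epoch has $W(Z_j)\ge d/2$.*

*Proof.* Condition on the past, and let $y_1,\dots,y_k$ be the remaining points multiplied by $T^{-1}$. Let $Z(0)=\{0\}$. For $\theta=i+\lambda$ with an integer $0\le i<k$ and $0<\lambda\le1$, let
$$Z(\theta)=\{0,y_1,\dots,y_i,\lambda y_{i+1}\}.$$
Both $W(Z(\theta))$ and $f_\Gamma(Z(\theta))$ are continuous and nondecreasing in $\theta$. We have $Z_j=Z(\theta^*)$, where $\theta^*$ is the largest $\theta$ with $f_\Gamma(Z(\theta))\le d$. If the epoch is completed, then $f_\Gamma(Z_j)=d$.

Let $\theta_+$ be the first $\theta$ with $W(Z(\theta))=2d$, if there is one. Let $\theta_-$ be the last $\theta$ with $W(Z(\theta))\le d/2$. Neither depends on $\Gamma$.

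If $W(Z_j)>2d$, then $f_\Gamma(Z(\theta_+))\le d$. If the epoch is completed and $W(Z_j)<d/2$, then $f_\Gamma(Z(\theta_-))\ge d$. By Lemma 5(3), each of these events has probability at most $e^{-q/16}\le d^{-12.5}$. Take a union bound over the $m$ epochs. ∎

Let $G_j$ be the matrix that Lemma 8 assigns to $Z_j$. For a completed phase, let $\overline G$ be the average of its $b$ matrices $G_j$.

**Lemma 10.** *With probability $1-O(1/d)$, every completed phase has $\|\widehat G-\overline G\|_F\le1/(4\ell)$.*

*Proof.* Let $D_j=H_j-G_j$ if epoch $j$ is completed and $W(Z_j)\le2d$, and let $D_j=0$ otherwise. These are martingale differences. By Lemma 5(1), $W(Z_j)\le 2d$ implies $\mathrm{rad}(Z_j)^2\le8d^2/q$, so
$$\mathbb E\|D_j\|_F^2\le(8d^2/q)\,\mathbb E\|\Gamma'\|_F^2=8d^3.$$
By Chebyshev's inequality, the average of the $D_j$ over a given phase has Frobenius norm above $1/(4\ell)$ with probability at most $128d^3\ell^2/b$. Summing over $d\ell$ phases gives $128/d$.

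On the event of Lemma 9, $D_j=H_j-G_j$ in every completed epoch. Finally, $\overline G$ lies in the positive semidefinite cone, so projecting onto that cone does not increase the distance to $\overline G$. ∎

Assume the events of Lemmas 9 and 10, and let $T_s$ be the matrix after $s$ phases.

*Determinant update.* We have $\mathrm{tr}\,\overline G\ge d/2$, and so $\mathrm{tr}\,\widehat G\ge d/4$. Since $\widehat G$ is positive semidefinite,
$$\det(I+\widehat G/d)\ge1+\mathrm{tr}\,\widehat G/d\ge5/4. \tag{3.1}$$

*Nuclear norm update.* If epoch $j$ belongs to phase $s$, then $T_{s-1}Z_j\subseteq X$. Lemma 8 gives $\|JT_{s-1}G_j\|_*\le W(JX)$. Writing $\widehat G=\overline G+(\widehat G-\overline G)$, we obtain
$$\|JT_s\|_*\le\Big(1+\frac1{4d\ell}\Big)\|JT_{s-1}\|_*+\frac{W(JX)}d .$$
Since $\|JT_0\|_*\le W(JX)$ and $s\le d\ell$,
$$\|JT_s\|_*\le e^{1/4}(1+s/d)\,W(JX)\le2(1+\ell)\,W(JX). \tag{3.2}$$

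Suppose all $d\ell$ phases were completed. Then (3.1) and (3.2) with $J=T_0^{-1}$ would give
$$d\,(5/4)^\ell\le\|T_0^{-1}T_{d\ell}\|_*\le2(1+\ell)Qd,$$
contradicting the choice of $\ell$. So the algorithm returns a matrix $T$, and (3.2) gives the required bound on $\|JT\|_*$.

Each $T^{-1}T_s$ is a product of matrices $(I+\widehat G/d)^{-1}$ and is therefore a contraction. Every point of $Y$ is eventually considered with $\lambda=1$. Hence $T^{-1}Y$ lies in a union of at most $m$ contracted copies of the sets $Z_j$. Parts 2 and 4 of Lemma 5 give $W(T^{-1}Y)\le3d$. This proves Theorem 7. ∎

It remains to show that replacing $w$ by $W$ costs only a constant at the optimum.

**Lemma 11.** *There is a matrix $J$ with $|\det J|^{1/d}\ge1/2$ and $W(JX)\le C\sqrt d\,\mu(X)$.*

*Proof.* Let $J_0$ attain $\mu(X)$, and put $K=J_0X$. Then $w(K)\le\sqrt d\,\mu(X)$. By Theorem 4(e), $K$ is covered by at most $\sqrt d$ balls of radius $t=Cw(K)/\sqrt{\log d}$. Let $F$ be the span of their centers.

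Let $A$ multiply $F$ by $q^{-1/2}$ and fix $F^\perp$. Then $(\det A)^{1/d}\ge q^{-1/(2\sqrt d)}\ge1/2$. Also $w(AK)\le w(K)$ and $\mathrm{rad}(AK)\le t+2w(K)/\sqrt q$. Lemma 5(1) gives $W(AK)=O(w(K))$. Take $J=AJ_0$. ∎

*Proof of Theorem 2, item 1.* Start with $T_0=rI/(2\sqrt d)$. By rotation invariance and Cauchy–Schwarz,
$$W(JX)\ge r\,\mathbb E\|J^Tg\|\ge\frac r{\sqrt d}\,\mathbb E\sum_i\sigma_i(J)|g_i|\ge\|JT_0\|_* .$$
Lemma 5(1) gives $W(B_2^d)\le2\sqrt d$, so $W(T_0^{-1}X)\le4\xi d$. Thus $T_0$ is $Q_0$-good with $Q_0=4\xi$.

Apply Theorem 7 once in each pass. After $i$ passes we have a $Q_i$-good matrix, where $Q_{i+1}\le\min\{120d,\,C_0\log(2Q_i)\}$ for an absolute constant $C_0$. Choose $C_1\ge4$ with $C_0(1+\log2C_1)\le C_1$. Induction gives $Q_i\le C_1\log^{(i)}\xi$.

We stop early if $\log^{(i)}\xi=1$. So there are $O(\log^*d)$ passes, and the total failure probability is below $0.01$.

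Let $T$ be the final $Q$-good matrix, and output $\mathcal E=Q\sqrt{2d}\;TB_2^d$. Since
$$M^*(T^{-1}X)\le\sqrt{2/d}\;W(T^{-1}X)\le Q\sqrt{2d},$$
this ellipsoid covers $X$ on average. With $J$ from Lemma 11,
$$\tfrac d2|\det T|^{1/d}\le\|JT\|_*\le W(JX)\le C\sqrt d\,\mu(X).$$
Therefore $\mathrm{vrad}(\mathcal E)=Q\sqrt{2d}\,|\det T|^{1/d}=O(Q)\,\mu(X)$. ∎

## 4 Lower Bound for Randomized Algorithms

We prove item 2 of Theorem 2. We may assume $\log^{(p)}\xi\ge32$, since otherwise the claim is trivial for small $c$. The hypothesis then forces $d$ to be large.

**Parameters.** Let $\beta=\lfloor\frac14\log^{(p)}\xi\rfloor$, and define
$$\rho_0=\beta,\qquad L_j=2^{j+1}\rho_{j-1},\qquad\rho_j=L_j2^{L_j}\rho_{j-1}.$$
Then $L_1=4\beta\ge32$ and $L_{j+1}=2L_j^22^{L_j}$, so $L_j^2\le L_{j+1}\le e^{L_j}$. It follows that
$$L_p\le\log\xi,\qquad\rho_p\le\xi,\qquad L_j^2L_{j+1}\cdots L_p\le L_p^2\quad(1\le j\le p).$$
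Put $\Pi=L_1\cdots L_p$, so that $\Pi\le\log^2\xi\le d/2$. Let $k_0=\lfloor d/\Pi\rfloor$, $k_j=L_jk_{j-1}$, and $N=d^6S$. Then $d-\Pi\le k_p\le d$, and
$$\frac{k_{j-1}}{L_j}=\frac{k_p}{L_j^2L_{j+1}\cdots L_p}\ge\frac{\log(dS)}{2c}. \tag{4.1}$$

**Hard instances.** A *level-$j$ instance of type $\tau\in\{0,1\}$* is a random sequence of integer vectors in $[0,\rho_j]^{k_j}$. A vector $a$ stands for the box $\mathrm{Box}(a)=\prod_s[-a_s,a_s]$. At level $0$, the instance is the single vector $(1,\dots,1)$ for type $0$, and $(\beta,\dots,\beta)$ for type $1$.

At level $j\ge1$, write $L=L_j$, $k=k_{j-1}$, and $\rho=\rho_{j-1}$. Start with $V_1=[k_j]$. For $i=1,\dots,L$, form *segment $i$* as follows.

1. Choose independent uniform $k$-subsets $F_{i,1},\dots,F_{i,N}$ of $V_i$, and a uniform index $t_i\in[N]$. Put $F_i=F_{i,t_i}$ and $V_{i+1}=V_i\setminus F_i$.
2. Draw independent level-$(j-1)$ instances $I_{i,1},\dots,I_{i,N}$. The *selected* instance $I_{i,t_i}$ has type $\tau$. The other types are independent fair bits.
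3. For $t=1,\dots,N$, list the vectors of $I_{i,t}$, multiplied by $L2^i$ and placed on the coordinates $F_{i,t}$ in increasing order.

The blocks $F_1,\dots,F_L$ partition $[k_j]$. Call the instance *regular* if its selected instances are regular and
$$|F_{i,t}\cap F_l|\le\frac{2k}{L-i+1}\qquad\text{for all }i\le l\text{ and }t\ne t_i. \tag{4.2}$$
Level-$0$ instances are always regular.

Given $V_i$ and $t_i\ne t$, the set $F_{i,t}$ is independent of $F_l$. The size of their intersection is hypergeometric with mean $k/(L-i+1)\ge k/L$. By the Chernoff bound and (4.1), each condition in (4.2) fails with probability at most $e^{-k/3L}\le(dS)^{-10}$, provided $c\le1/60$.

A level-$p$ instance involves at most $p\Pi\cdot L_p^2N\le d^9S$ such conditions. It is therefore regular with probability at least $1-1/d$.

### 4.1 The Gap Between the Two Types

Write $\mathrm{gm}(y)$ for the geometric mean of the coordinates of $y$.

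**Lemma 12.** *There are deterministic numbers $Y_j,U_j$ with $Y_jU_j\ge e^{-2}\beta$ such that the following hold at level $j$.*

1. *For type $1$, the convex hull of the boxes contains some $\mathrm{Box}(y)$ with $\mathrm{gm}(y)=Y_j$.*
2. *For a regular instance of type $0$, there is $u\in(0,1]^{k_j}$ with $\mathrm{gm}(u)=U_j$ such that every vector $a$ of the instance has $\langle u,a\rangle\le k_j$. If $j\ge1$, then also $u_sa_s\le L_j\rho_{j-1}$ for all $s$.*

*Proof.* At level $0$, take $Y_0=\beta$ and $U_0=1$. We continue by induction.

For type $1$, let $y^{(i)}$ be the vector given by the selected instance of segment $i$. The hull contains $\mathrm{Box}(L2^iy^{(i)})$ on the block $F_i$. Averaging these $L$ boxes gives $\mathrm{Box}(y)$, where $y=2^iy^{(i)}$ on $F_i$. Thus $Y_j=2^{(L+1)/2}Y_{j-1}$.

For type $0$, let $u^{(i)}$ be the vector given by the selected instance of segment $i$. Define
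$$\theta_i=\min\Big\{1,\frac{L-i+1}{4\rho}\Big\},\qquad u=\theta_i2^{-i}u^{(i)}\ \text{ on }F_i .$$
A vector $a$ in segment $i$ has entries at most $L2^i\rho$ and is supported on $V_i$, where $u\le2^{-i}$. Hence $u_sa_s\le L\rho$.

If $a$ comes from the selected instance, then $\langle u,a\rangle\le\theta_iLk\le k_j$. Otherwise we use (4.2) and the fact that $\theta_l\le\theta_i$ for $l\ge i$:
$$\langle u,a\rangle\le\sum_{l\ge i}\frac{2k}{L-i+1}\,\theta_i2^{-l}\,L2^i\rho\le\frac{4\rho\,\theta_i}{L-i+1}\,Lk\le k_j .$$

Finally, $U_j=2^{-(L+1)/2}(\prod_i\theta_i)^{1/L}U_{j-1}$. Since $L\ge4\rho$, we have $\prod_i\theta_i=(4\rho)!/(4\rho)^{4\rho}\ge e^{-4\rho}$. Therefore
$$Y_jU_j\ge\exp(-2^{1-j})\,Y_{j-1}U_{j-1},$$
and the product of these losses is at least $e^{-2}$. ∎

We now turn a level-$p$ instance into a stream. First list the points of $\mathbb Z^d\cap2\sqrt dB_2^d$. Their hull $X_0$ contains $\sqrt dB_2^d$, because each point lies in the hull of the vertices of its lattice cell. Then pad each vector $a$ of the instance with zeros to length $d$, and list the $2^d$ points $(\pm a_1,\dots,\pm a_d)$, with repetitions. The resulting polytope satisfies $\sqrt dB_2^d\subseteq X\subseteq\xi\sqrt dB_2^d$.

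**Lemma 13.** *There are numbers $v_0,v_1$ with $v_1/v_0\ge c'\beta$ such that $\mathrm{vrad}(X)\ge v_1$ for type $1$, and $\mu(X)\le v_0$ for regular instances of type $0$.*

*Proof.* Pad the vectors $y$ and $u$ from Lemma 12 with ones to length $d$. For type $1$, $X$ contains $\frac12\mathrm{Box}(y)$, since $X_0\supseteq[-1,1]^d$. So we can take $v_1=c'\sqrt d\,Y_p^{k_p/d}$.

For type $0$, let $D=\mathrm{diag}(u)$. Then $w(DX_0)\le2d$. Each set $D\,\mathrm{Box}(a)$ has $w\le\langle u,a\rangle\le d$, and its squared radius is
$$\sum_s(u_sa_s)^2\le dL_p\rho_{p-1}\le2^{-p-1}d\log^2\xi .$$
There are $\Pi N^p\le(dS)^{7p}$ boxes. Gaussian concentration gives
$$w(DX)\le3d+\sqrt{14p\,2^{-p-1}\,d\log^2\xi\,\log(dS)}\le4d .$$
Since $\mu(X)\le M^*(DX)/(\det D)^{1/d}$, we can take $v_0=C\sqrt d\,U_p^{-k_p/d}$.

The ratio $v_1/v_0$ is at least a constant times $(e^{-2}\beta)^{1-\Pi/d}$. This is $\Omega(\beta)$, because $\Pi\log\beta\le\log^2\xi\log d\le cd$. ∎

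### 4.2 Eliminating Passes

The *advantage* of an algorithm is the absolute difference of its acceptance probabilities on the two types. Let $\delta_j(s)$ be the largest advantage of a $j$-pass algorithm with $s$ bits on level-$j$ instances. We let the algorithm read a whole vector in one step, which only helps it. An algorithm with no passes never sees its input, so $\delta_0(s)=0$.

**Lemma 14.** $\delta_j(s)\le L_j\big(\delta_{j-1}(2s)+\sqrt{2s/N}\big)$.

*Proof.* Change the types of the $L_j$ selected instances from $0$ to $1$, one at a time. It suffices to bound the effect of the change in segment $i$ by $\delta_{j-1}(2s)+\sqrt{2s/N}$. Write $t=t_i$ and $I_h=I_{i,h}$.

Generate each set $F_{l,h}$ by applying the increasing bijection $[|V_l|]\to V_l$ to a uniform subset of $[|V_l|]$. These underlying subsets are independent of $t$. Fix the algorithm's random tape and all underlying random choices other than $t,I_1,\dots,I_N$. The stream now consists of three parts:

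- a fixed prefix;
- segment $i$, which depends only on $I_1,\dots,I_N$;
- a suffix that depends only on $t$.

Let $\sigma_h$ be the memory state just after $I_h$ in the first pass, and let $\sigma_0$ be the state after the prefix.

Suppose for the moment that the type of $I_t$ is a fair bit, and regard each $I_h$ as including its type. Then $I_1,\dots,I_N$ are i.i.d. and independent of $t$. The chain rule for mutual information gives $\sum_h\mathrm I(\sigma_N;I_h\mid I_{<h})\le s$.

Given $t$ and $I_{<t}$, draw $\tilde\sigma$ from the conditional law of $\sigma_N$, independently of $I_t$. By the Pinsker and Jensen inequalities, the total variation distance between $(t,I_{\le t},\sigma_N)$ and $(t,I_{\le t},\tilde\sigma)$ is at most $\sqrt{s/2N}$. Let $\varepsilon_\tau$ be this distance conditioned on $I_t$ having type $\tau$. The unconditioned distance equals $(\varepsilon_0+\varepsilon_1)/2$, so
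$$\varepsilon_0+\varepsilon_1\le\sqrt{2s/N}.$$

We build a $(j-1)$-pass algorithm whose input plays the role of $I_t$. It draws $t$, $I_{<t}$, and $\tilde\sigma$ from its random tape. It then finishes the first pass of the original algorithm by running it on the suffix from the state $\tilde\sigma$. If $j=1$, it reports the answer.

If $j>1$, it simulates passes $2,\dots,j$. While reading its input for the first time, it also runs the original first pass on that input, starting from $\sigma_{t-1}$. It keeps the resulting state $\sigma_t$.

Whenever it needs $I_{>t}$, it generates these instances from their i.i.d. law conditioned on taking $\sigma_t$ to $\tilde\sigma$ in the first pass. If this event is impossible, it uses a fixed choice. It uses the same part of its tape each time, so it gets the same $I_{>t}$ in every pass. The simulation needs $2s$ bits.

With $\sigma_N$ in place of $\tilde\sigma$, this procedure draws $I_{>t}$ from its true conditional law given $(t,I_{\le t},\sigma_N)$. It then reproduces the original output distribution exactly. So on type $\tau$, the acceptance probabilities of the simulation and the original algorithm differ by at most $\varepsilon_\tau$. The simulation has advantage at most $\delta_{j-1}(2s)$, and the lemma follows. ∎

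*Proof of Theorem 2, item 2.* Iterating Lemma 14 gives
$$\delta_p(S)\le p\,\Pi\sqrt{2^pS/N}\le\Pi^2/d^3\le1/d .$$
By Lemma 13 and Theorem 4(a), both $\mu(X)$ and $\mathrm{vrad}(X)$ are at least $v_1$ for type $1$. Both are at most $v_0$ for regular instances of type $0$. An $\alpha$-approximation of either quantity with $\alpha<v_1/v_0$ would give advantage at least $1/3-1/d>1/d$. Hence $\alpha\ge v_1/v_0=\Omega(\log^{(p)}\xi)$. ∎

## A Lower Bound for Deterministic Algorithms

We prove item 3 of Theorem 2, using the strong fooling set idea of Chakrabarti and Kale [CK16]. We may assume $d\ge4$ and $\xi\le\sqrt d$. Put $R=d^{3/2}$ and $r=R/\xi\ge d$. Let
$$\Omega=\{-d,\dots,d\}^d,\qquad m=|\Omega|,\qquad N=2pS+\lceil\log_2m\rceil+2 .$$
Each stream begins with $\mathbb Z^d\cap2rB_2^d$, whose hull contains $rB_2^d$. It continues with $m$ blocks, each a tuple in $\Omega^N$. All points lie in $RB_2^d$.

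For $y\in\Omega^N$, run the algorithm on the stream whose blocks all equal $y$. Let $\pi_i(y)$ record the $2p$ states in which it enters and leaves block $i$, and let $\mathcal G_i(y)=\{y':\pi_i(y')=\pi_i(y)\}$.

For each $i$ there are at most $2^{2pS}$ such classes. A uniform $y$ therefore lies in a class of density below $2^{-2pS}/(2m)$ with probability at most $1/(2m)$. So we can fix $y$ such that every $\mathcal G_i(y)$ has density at least $2^{-2pS}/(2m)>2^{-N}$.

Replace block $i$ by any $y_i\in\mathcal G_i(y)$, for all $i$ simultaneously. By induction on passes and blocks, all states at block boundaries stay the same. So does the output.

Choose the tuples $y_i$ in order, and let $A$ be the set of points used in those chosen so far. While $|A|\le m/2$, the class $\mathcal G_i(y)$ is not contained in $A^N$, so we can choose $y_i$ with a new point. At the end $|A|>m/2$. The hull $X'$ of this stream satisfies $2X'\supseteq A+[-\frac12,\frac12]^d$, and hence $\mathrm{vrad}(X')\ge c'R$.

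The hull $X$ of the original stream has only $N$ generating points besides those in $2rB_2^d$. Hence
$$\mu(X)\le M^*(X)\le2R/\xi+CR\sqrt{\log(2N)/d}.$$
The algorithm gives the same answer on $X$ and $X'$. Since $\mathrm{vrad}\le\mu$ and $\log(2N)=O(\log(dpS))$, the bound follows. ∎

## B Proof of Corollary 3 and Other Forms of Input

*Proof of Corollary 3.* The bounds on $\mathrm{vrad}(\mathcal E)$ follow from Theorem 2(1) and Theorem 4(a)–(c).

In coordinates where $\mathcal E=B_2^d$, both $X+\mathcal E/2$ and $\mathcal E+X/2$ have $M^*\le3/2$. The usual packing argument and Urysohn's inequality give
$$\mathcal N(X,\mathcal E)\le\frac{\mathrm{vol}(X+\mathcal E/2)}{\mathrm{vol}(\mathcal E/2)}\le3^d,\qquad\mathcal N(\mathcal E,X)\le\frac{\mathrm{vol}(\mathcal E+X/2)}{\mathrm{vol}(X/2)}\le(3\alpha')^d .$$

For the last statement we may assume that $d$ is large. Let $T$ be the final $Q$-good matrix. Choose $\varphi(g)$ in the polar body $X^\circ$ with $\langle\varphi(g),Tg\rangle=\|Tg\|_X$, and put $J=\mathbb E[g\,\varphi(g)^T]$.

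Theorem 4(d) gives $w(JX)=\mathbb E\|J^Tg\|_{X^\circ}\le C\log d$. For $x\in X$ and a unit vector $v$, we have $\langle v,Jx\rangle\le\mathbb E|\langle v,g\rangle|\le1$, so $\mathrm{rad}(JX)\le1$. Therefore
$$\mathbb E\|Tg\|_X=\mathrm{tr}(JT)\le W(JX)\le C\log d+\sqrt q=O(\log d).$$
The spherical average of $\|Q\sqrt{2d}\,T\theta\|_X$ is thus $O(Q\log d)$. ∎

**Non-symmetric polytopes.** Suppose $P=\mathrm{conv}\{x_i\}$ contains a translate of $rB_2^d$ and lies in a translate of $RB_2^d$. Run the algorithm on the points $x_i-x_1$. Their symmetric hull satisfies $(P-P)/2\subseteq X\subseteq P-P$, so $rB_2^d\subseteq X\subseteq2RB_2^d$. Since $X\supseteq P-x_1$, the Rogers–Shephard inequality $\mathrm{vol}(P-P)\le4^d\,\mathrm{vol}(P)$ gives
$$\mathrm{vrad}(P)\le\mathrm{vrad}(X)\le4\,\mathrm{vrad}(P).$$

**Intersections of slabs.** The slabs $\{y:|\langle x_i,y\rangle|\le1\}$ intersect in $X^\circ$. The Blaschke–Santaló and Bourgain–Milman inequalities state that $c'\le\mathrm{vrad}(X)\,\mathrm{vrad}(X^\circ)\le1$. So $1/\mathrm{vrad}(\mathcal E)$ determines $\mathrm{vrad}(X^\circ)$ within $O(\alpha')$. The lower bounds for the volume radius transfer in the same way.

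**Unknown scale.** Suppose only $\xi$ is given. In the first pass, let $R_t$ be the largest norm seen so far, including that of the current point. For each integer $j$ put $r_j=\xi^{j-1}$. While $r_j<R_t\le\xi^2r_j$, run a copy of Algorithm 1 with $T_0=r_jI/(2\sqrt d)$ and $Q=4\xi^2$. At most two copies are active at any time.

At the end, use the copy with $\xi^j<R_n\le\xi^{j+1}$. Then $r_jB_2^d\subseteq X\subseteq\xi^2r_jB_2^d$, so its matrix $T_0$ is $Q$-good. The points that this copy missed lie in $r_jB_2^d$. Since $T^{-1}T_0$ is a contraction,
$$W(T^{-1}r_jB_2^d)\le W(T_0^{-1}r_jB_2^d)\le4d .$$
Theorem 7 now gives $W(T^{-1}X)\le7d$, so $T/(4\ell)$ is $O(\log\xi)$-good. Later passes proceed as before. The approximation and memory bounds are unchanged, and the additive $\mathrm{poly}(d)$ time is paid once for each copy started.
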